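\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Spec}{Spec}

\title{Sharp bounds on the irregularity of normal del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all triples $(p,q,\mu)$ for which there is a normal del Pezzo surface $X$ of irregularity $q>0$ and geometric multiplicity $\mu$ over a field of characteristic $p$. For each triple we find the largest value of $K_X^2$. No restriction is placed on the singularities or on the field.

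For geometrically integral $X$, either $p=3$, $q=1$ and $K_X^2\leq 1$, or $p=2$ and $K_X^2\leq 8/(3q+1)$. We also obtain the optimal bounds on $q$ for $\varepsilon$-lc del Pezzo surfaces and for those of given Gorenstein index.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic $p>0$. A \emph{del Pezzo surface} is a normal projective surface $X$ with $H^0(X,\cO_X)=k$ such that $-K_X$ is an ample $\bQ$-Cartier divisor. These surfaces appear in the Minimal Model Program (MMP) as generic fibres of Mori fibre spaces, and then $k$ is usually imperfect. Over such a field the \emph{irregularity} $q(X):=h^1(X,\cO_X)$ need not vanish, and controlling it is a central step in proving boundedness. This leads to the following problem.

\begin{question}
In which characteristics can $q(X)$ be positive? What are the optimal inequalities between $q(X)$, the degree $K_X^2$ and the singularities of $X$?
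\end{question}

Earlier work addresses this under restrictions on the singularities.
\begin{enumerate}
\item Examples with $q(X)=1$ were found by Schr\"oer \cite{Sch07} (canonical, $p=2$), Maddock \cite{Mad16} (regular, $p=2$) and Tanaka \cite{Tan20} (klt, $p=2,3$).
\item Bernasconi and Martin \cite[Theorem 1.1]{BM24} treat geometrically integral local complete intersections with $q(X)>0$. They show that $\rho(X)=1$ and that there are two alternatives: $p=3$, $q(X)=2$, $K_X^2=1$ with $X$ not canonical, or $p=2$, $q(X)=1$, $K_X^2\leq2$.
\item Klt del Pezzo surfaces have $q(X)=0$ if $p\geq7$ \cite[Theorem 5.7]{BT22}. For $p\leq5$, Bhutani and Das \cite{BD26} prove $q(X)\leq1+1/\varepsilon$ when $X$ is geometrically integral and $\varepsilon$-klt. Bhutani, Tanaka and Waldron \cite{BTW26} bound $q(X)$ in terms of $\varepsilon$ and the $p$-degree of $k$.
\item For regular $X$, Tanaka \cite{Tan26} determines the possible ratios $\chi(\cO_X)/K_X^2$ when $q(X)>0$. He also shows that $q(X)$ is unbounded for $p=2,3$ if geometric integrality is dropped.
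\end{enumerate}

Our first result removes the complete intersection hypothesis from the bounds of Bernasconi and Martin, and it is optimal.

\begin{theorem}\label{t-integral}
Let $X$ be a geometrically integral del Pezzo surface with $q:=q(X)>0$. Then $X$ has rational singularities, and either
\begin{enumerate}
\item $p=3$, $q=1$ and $K_X^2\leq1$, or
\item $p=2$ and $K_X^2\leq 8/(3q+1)$.
\end{enumerate}
Both bounds are attained by klt surfaces over $\bF_p(t)$, the second one for every $q\geq1$. If $X$ is Gorenstein, then $X$ is canonical, $p=2$ and $q=1$.
\end{theorem}

In particular, the characteristic $3$ alternative of \cite[Theorem 1.1]{BM24} never occurs.

Geometric integrality can be removed as well. The \emph{geometric multiplicity} $\mu(X)$ is the length of the local ring of $X_{\bar k}$ at its generic point. It is a power of $p$, and it equals $1$ exactly when $X$ is geometrically integral.

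\begin{theorem}\label{t-main}
Let $X$ be a del Pezzo surface with $q:=q(X)>0$, and let $\mu:=\mu(X)$. Then $X$ has rational singularities and one of the following holds:
\begin{enumerate}
\item $p=3$, $q=1$, $K_X^2\leq\mu$, and $X$ is not Gorenstein;
\item $p=3$, $q=1+\mu/3$, $K_X^2=\mu$, and $X$ is regular;
\item $p=2$, $\mu=1$, and $K_X^2\leq 8/(3q+1)$;
\item $p=2$, $\mu\geq2$, $q=1+s\mu/4$ for an even integer $s$, and $K_X^2\leq 16\mu/(s+6)$;
\item $p=2$, $\mu\geq4$, $q=1+s\mu/4$ for an odd integer $s$, and $K_X^2\leq 4\mu/(s+2)$.
\end{enumerate}
Conversely, let an integer $q\geq1$ and a power $\mu$ of $p$ be as in one of these cases. Then the bound on $K_X^2$ is attained by a klt del Pezzo surface with these invariants over some field of characteristic $p$.
\end{theorem}

Thus $H^1(X,\cO_X)=0$ for every normal del Pezzo surface in characteristic $p\geq5$, and $q(X)\leq1+\mu(X)/3$ for $p=3$. For $p=2$, the exact dependence of the irregularity on the singularities is as follows.

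\begin{theorem}\label{t-eps}
Let $X$ be a del Pezzo surface in characteristic $2$, and let $\mu:=\mu(X)$. Suppose that $X$ is $\varepsilon$-lc with $0<\varepsilon\leq1$ and set $N:=\lfloor2/\varepsilon\rfloor$, or suppose that $rK_X$ is Cartier with $r\geq1$ and set $N:=2r$. Then
\[
q(X)\leq
\begin{cases}
\max\{1,\lfloor (N-1)/3\rfloor\} & \text{if }\mu=1,\\
1+\frac{\mu}{2}\max\{1,N-3\} & \text{if }\mu\geq2.
\end{cases}
\]
Equality is attained for every power $\mu$ of $2$, every $\varepsilon$ and every $r$.
\end{theorem}

For $\mu=1$, the bound $1+1/\varepsilon$ of \cite{BD26} therefore improves to $0$ if $p=5$, to $1$ if $p=3$, and to $\max\{1,(2-\varepsilon)/(3\varepsilon)\}$ if $p=2$.

The paper is organised as follows. In Section \ref{s-prelim} we pass from $X$ to a regular Mori fibre space $Z$, as in \cite{BT22,BM24}. A trace argument takes the place of the klt hypothesis. Section \ref{s-canonical} treats the case where $-K_Z$ is nef by means of Ekedahl's torsors \cite{Eke88}, in the spirit of \cite{Mad16,BM24,Tan26}. Otherwise $Z$ is a conic bundle with a negative curve. We study it in Section \ref{s-irregularity}, using that intersection numbers are divisible by $\mu(X)$, and we complete the proofs of the upper bounds there. Section \ref{s-examples} constructs the surfaces attaining them.

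\section{Preliminaries}\label{s-prelim}

\subsection{Notations}
\begin{enumerate}
\item A \emph{variety} is an integral, geometrically irreducible, projective $k$-scheme. Degrees, intersection numbers and dimensions of cohomology groups are always computed over $k$.
\item For singularities of the MMP we follow \cite{Kol13}; $\varepsilon$-lc means that all discrepancies are at least $\varepsilon-1$. Klt surface singularities are rational and $\bQ$-factorial, and the canonical ones are the rational Gorenstein ones; see \cite[Proposition 2.6, Corollary 2.7]{BM24}.
\item We use the MMP and the base point free theorem for surfaces over arbitrary fields \cite{Tan18b}.
\item The hypotheses and conclusions of our upper bounds are unaffected by passing to the separable closure of $k$. \emph{Until the end of Section \ref{s-irregularity}, we assume that $k$ is separably closed.} Lemma \ref{l-mu} does not need this assumption.
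\end{enumerate}

\subsection{Geometric multiplicity}
For a variety $S$, let $\wt S$ be the normalisation of $(S_{\bar k})_{\mathrm{red}}$, and let $\mu(S)$ be the length of the Artin local ring $k(S)\otimes_k\bar k$. This birational invariant is a power of $p$ \cite[Section 7]{Tan21}.

\begin{lemma}\label{l-mu}
Let $S$ be a variety.
\begin{enumerate}
\item Every Chern number of vector bundles on $S$ is $\mu(S)$ times the corresponding number on $\wt S$. In particular, $\mu(S)$ divides all intersection numbers of Cartier divisors.
\item If $S\to T$ is a surjective morphism of varieties, then $\mu(S)/\mu(T)$ is the length of $k(S)\otimes_{k(T)}\bar k(\wt T)$. In particular, $h^0(\cO_S)$ divides $\mu(S)$, with equality exactly when $S$ is geometrically reduced over $H^0(S,\cO_S)$.
\item If $S\to T$ is finite and surjective of degree $m$, then $\mu(S)\deg(\wt S\to\wt T)=m\,\mu(T)$.
\item If $S$ is a regular surface, then $\mu(S)$ divides $12\chi(\cO_S)$.
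\end{enumerate}
\end{lemma}

\begin{proof}
The fundamental cycle of $S_{\bar k}$ is $\mu(S)$ times the push-forward of $[\wt S]$, which gives (1). Part (2) is the length formula for the flat local homomorphism $k(T)\otimes_k\bar k\to k(S)\otimes_k\bar k$. For its last assertion take $T=\Spec H^0(S,\cO_S)$. For (3), apply (1) to an ample divisor on $T$ and to its pull-back.

A regular surface is a local complete intersection in projective space. Riemann--Roch \cite[Corollary 18.3.1]{Ful98} gives $12\chi(\cO_S)=c_1^2+c_2$ for its virtual tangent bundle, so (4) follows from (1).
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{Tan18a}}]\label{t-bc}
Let $S$ be a normal variety. There is an effective Weil divisor $C$ on $\wt S$ such that $K_{\wt S}+C$ is linearly equivalent to the pull-back of $K_S$. Moreover, $C=0$ if and only if $S$ is geometrically normal over $H^0(S,\cO_S)$.
\end{theorem}

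\subsection{Conic bundles}
A \emph{Mori conic bundle} is a Mori fibre space $\pi\colon Z\to B$ from a regular surface with $H^0(Z,\cO_Z)=k$ onto a regular curve. All its fibres are integral plane conics \cite[Proposition 2.18]{BT22}. Hence $R^1\pi_*\cO_Z=0$, and $q(Z)$ equals $g:=h^1(B,\cO_B)$. We write $F$ for the numerical class of $\pi^*b/\deg b$, where $b\in B$ is any closed point, so that $K_Z\cdot F=-2$.

The sheaf $E:=\pi_*\cO_Z(-K_Z)$ is locally free of rank $3$. The surface $Z\subset\bP(E)$ is cut out by a section $\Phi$ of $\mathrm{Sym}^2E\otimes M$ for a line bundle $M$ on $B$. The following computation is standard; compare \cite[Section 4]{BD26}.

\begin{lemma}\label{l-conic}
We have $\deg M=-K_Z^2-4(g-1)$, and one of the following holds.
\begin{enumerate}
\item The generic fibre is smooth, $K_Z^2\leq8(1-g)$, and $\mu(Z)=\mu(B)$.
\item We have $p=2$, and $\Phi=a_0X_0^2+a_1X_1^2+a_2X_2^2$ in every local frame, with $a_0,a_1,a_2$ linearly independent over $k(B)^2$. If all $a_i/a_j$ are squares in $\bar k(\wt B)$, then $\mu(Z)=2\mu(B)$. Otherwise $\mu(Z)=\mu(B)$.
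\end{enumerate}
In the second case we call $\pi$ \emph{wild}.
\end{lemma}

\begin{proof}
Adjunction on $\bP(E)$ gives $\deg M=-\deg E-(2g-2)$. From $\chi(E)=\chi(-K_Z)=1-g+K_Z^2$ we get $\deg E=K_Z^2+2(g-1)$, whence the formula for $\deg M$.

If the generic fibre is smooth, the discriminant (the half-discriminant if $p=2$) is a non-zero section of $(\det E)^2\otimes M^3$. This line bundle has degree $8(1-g)-K_Z^2$.

Suppose the generic fibre is not smooth. Being regular, it is smooth at each of its rational points. If $p\neq2$, or if the polar form of $\Phi$ is non-zero, the radical of the polar form provides a non-smooth rational point. So $p=2$ and $\Phi$ is diagonal. A linear relation among the $a_i$ over $k(B)^2$ would again give a non-smooth rational point. The assertions on $\mu(Z)$ follow from Lemma \ref{l-mu}(2).
\end{proof}

\subsection{Del Pezzo surfaces}\label{ss-setup}
We fix the following notation until the end of Section \ref{s-irregularity}. Let $X$ be a del Pezzo surface with $q:=q(X)>0$ and $\mu:=\mu(X)$. Let $f\colon Y\to X$ be its minimal resolution. Write $K_Y+\Delta=f^*K_X$, where $\Delta$ is effective and $f$-exceptional.

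As $-K_Y$ is big, a $K_Y$-MMP $\psi\colon Y\to Z$ ends with a regular del Pezzo surface of Picard rank $1$ or with a Mori conic bundle $\pi\colon Z\to B$. Put $\Delta_Z:=\psi_*\Delta$ and $L:=-\psi_*f^*K_X$. Then $L$ is nef and big, and
\begin{equation}\label{e-L}
-K_Z=L+\Delta_Z,\qquad K_X^2\leq L^2.
\end{equation}
Since $H^2(X,\cO_X)=0$ by Serre duality, the Leray spectral sequence shows that $H^1(X,\cO_X)$ injects into $H^1(Y,\cO_Y)$ and that
\begin{equation}\label{e-leray}
q(Z)=q(Y)=q+h^0(X,R^1f_*\cO_Y).
\end{equation}

\begin{lemma}\label{l-trace}
Suppose that $Z$ is a Mori conic bundle over $B$. Then every $f$-exceptional curve dominating $B$ has degree divisible by $p$ over $B$. Moreover, $X$ has rational singularities and $q=g$.
\end{lemma}

\begin{proof}
Let $C$ be such a curve. If its degree is prime to $p$, the trace shows that $H^1(Y,\cO_Y)=H^1(B,\cO_B)$ injects into $H^1(C,\cO_C)$. But the non-zero subspace $H^1(X,\cO_X)$ maps to zero, because $f(C)$ is a point. This proves the first assertion.

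On the generic fibre of $Y\to B$, the divisor $\Delta$ has degree less than $2$. Its horizontal components have degree at least $2$, so $\lfloor\Delta\rfloor$ is vertical. Hence $R^1(\pi\psi)_*\cO_Y=0$ implies $H^1(\cO_{\lfloor\Delta\rfloor})=0$. On the other hand $-\lfloor\Delta\rfloor\equiv_fK_Y+\{\Delta\}$, so $R^1f_*\cO_Y(-\lfloor\Delta\rfloor)=0$ by relative Kawamata--Viehweg vanishing for birational morphisms of surfaces \cite[Theorem 10.4]{Kol13}. Thus $R^1f_*\cO_Y=0$.
\end{proof}

\section{Bounds for canonical del Pezzo surfaces}\label{s-canonical}

In this section we treat the case where $-K_Z$ is nef. We begin with a classical fact.

\begin{lemma}\label{l-sectional}
Let $V$ be a normal projective surface over an algebraically closed field, and let $H$ be an ample Cartier divisor with $(K_V+H)\cdot H<0$. Then $(K_V+H)\cdot H=-2$ and $\chi(\cO_V)=1$. If $H^2=1$, then $(V,H)\simeq(\bP^2,\cO(1))$.
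\end{lemma}

\begin{proof}
On the minimal resolution $V'$, the divisor $K_{V'}+H$ is negative on some extremal ray. Every $(-1)$-curve has positive $H$-degree, so none spans this ray. Hence either $V'=\bP^2$ and $\deg H\leq2$, or $V'$ is a $\bP^1$-bundle over a curve of some genus $h$ and $H$ has degree $1$ on the fibres.

The first case is clear. In the second, $(K_V+H)\cdot H=2h-2$, so $h=0$. Thus $V$ is a Hirzebruch surface or a cone over a rational normal curve. Here $H^2=1$ would force $V'$ to be the blow-up of $\bP^2$ at a point, with $H$ trivial on the $(-1)$-curve, which is excluded.
\end{proof}

For regular surfaces, the values of $\chi(\cO_T)/K_T^2$ in the next proof were obtained by the same method in \cite[Theorem 1.4]{Tan26}. We need canonical singularities, and we keep track of $\mu(T)$.

\begin{proposition}\label{p-canonical}
Let $T$ be a canonical del Pezzo surface with $q(T)>0$. Then one of the following holds:
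\begin{enumerate}
\item $p=3$, $K_T^2=\mu(T)$ and $q(T)=1+\mu(T)/3$;
\item $p=2$, $K_T^2\leq2\mu(T)$ and $q(T)=1$;
\item $p=2$, $K_T^2=\mu(T)$ and $1<q(T)\leq1+\mu(T)/2$.
\end{enumerate}
If $q(T)\geq2$, there is a surjective morphism $\bP^2_{\bar k}\to T$ under which $\omega_T^{-1}$ pulls back to $\cO(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the torsor.} In this step $T$ may be any Gorenstein del Pezzo surface with $q(T)>0$. By Serre duality and Serre vanishing, there is a largest $j\geq1$ with $H^1(T,\omega_T^j)\neq0$. A non-zero class is killed by Frobenius, so it defines a non-trivial $\alpha_{\omega_T^j}$-torsor $W\to T$. By \cite[Proposition 1.1.2]{Mad16}, $W$ is an integral Gorenstein surface of degree $p$ over $T$, the sheaf $\omega_W$ is the pull-back of $\omega_T^{1+(p-1)j}$, and
\begin{equation}\label{e-chi}
\chi(\cO_W)=\sum_{i=0}^{p-1}\chi(\omega_T^{-ij})=p\chi(\cO_T)+K_T^2\sum_{i=0}^{p-1}\frac{ij(ij+1)}2.
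\end{equation}

Let $W'$ be the normalisation of $W$, let $V:=\wt W$, and let $H$ be the pull-back of $-K_T$ to $V$. Then $K_V+C\sim-(1+(p-1)j)H$. Here $C\geq0$ is the sum of the pull-back of the conductor of $W'\to W$ and the divisor given by Theorem \ref{t-bc} for $W'$. Lemma \ref{l-sectional} yields
\begin{equation}\label{e-two}
(p-1)jH^2+C\cdot H=2.
\end{equation}
By Lemma \ref{l-mu}(1), the integer $K_T^2/\mu(T)$ divides $H^2$, and $\mu(W)H^2=pK_T^2$. Note that $H^2\leq2$, so $\omega_T$ is not the square of a line bundle.

\emph{Step 2: the case $C=0$.} Here $W$ is geometrically normal over $H^0(W,\cO_W)$, so $\chi(\cO_W)=\mu(W)\chi(\cO_V)=pK_T^2/H^2$. Equations \eqref{e-chi} and \eqref{e-two} leave the possibilities
\[
\bigl(p,\,j,\,H^2,\,\chi(\cO_T)/K_T^2\bigr)=(3,1,1,-\tfrac13),\quad(2,1,2,0),\quad(2,2,1,-\tfrac12).
\]
As $\chi(\cO_T)=1-q(T)$, they fall under (1), (2) and (3), respectively.

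\emph{Step 3: the case $C\neq0$.} Now $(p,j,H^2)=(2,1,1)$. Hence $K_T^2=\mu(T)$, $V=\bP^2$, and $C$ is a line. We must show that $2\chi(\cO_T)+K_T^2\geq0$. By \eqref{e-chi}, this number is $\chi(\cO_W)$.

If $W$ is normal, it is a Gorenstein del Pezzo surface over $H^0(W,\cO_W)$ whose canonical sheaf is a square. Step 1 applied to $W$ gives $H^1(W,\cO_W)=0$, so $\chi(\cO_W)>0$.

If $W$ is not normal, the line $C$ is the pull-back of the conductor. By Theorem \ref{t-bc}, $W'$ is geometrically normal over $H^0(W',\cO_{W'})$, and so $\chi(\cO_{W'})=\mu(W)=2K_T^2$. The torsion-free sheaf $\cO_{W'}/\cO_T$ contains $\cO_W/\cO_T=\omega_T^{-1}$. Write its double dual as $\cO_T(D)$, with $D=-K_T+R$ and $R\geq0$. At a codimension one point of $T$ we have $\cO_{W'}=\cO_T[w]$ and $\cO_W=\cO_T[cw]$, where $c$ is an equation of $R$. So the conductor is the pull-back of $R$. Since $C\sim H$, we get $D\equiv-2K_T$.

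Let $h\colon T'\to T$ be the minimal resolution and put $\cO_{T'}(D'):=(h^*\cO_T(D))^{\vee\vee}$. Then $h_*\cO_{T'}(D')=\cO_T(D)$. The sheaf $\cO_{T'}(D')$ is $h$-generated outside a finite set and $R^1h_*\cO_{T'}=0$, so $R^1h_*\cO_{T'}(D')=0$. As $K_{T'}=h^*K_T$ and $D'^2\leq D^2$, Riemann--Roch on $T'$ gives $\chi(\cO_T(D))\leq\chi(\cO_T)+3K_T^2$. Therefore
\[
2K_T^2=\chi(\cO_{W'})\leq\chi(\cO_T)+\chi(\cO_T(D))\leq2\chi(\cO_T)+3K_T^2,
\]
as required.

Finally, $H^2=1$ whenever $q(T)\geq2$, so the last assertion follows from Lemma \ref{l-sectional}.
\end{proof}

\begin{corollary}\label{c-nef}
In the setting of Section \ref{ss-setup}, suppose that $-K_Z$ is nef. Then $X$ has rational singularities and one of the following holds:
\begin{enumerate}
\item $p=3$, $X$ is regular, $K_X^2=\mu$ and $q=1+\mu/3$;
\item $p=2$, $K_X^2\leq2\mu$ and $q=1$;
\item $p=2$, $K_X^2\leq\mu$ and $1<q\leq1+\mu/2$.
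\end{enumerate}
\end{corollary}

\begin{proof}
The anticanonical model $T$ of $Z$ is a canonical del Pezzo surface with $q(T)=q(Z)\geq q$ and $\mu(T)=\mu$. By \eqref{e-L} we have $K_X^2\leq K_Z^2=K_T^2$. We apply Proposition \ref{p-canonical} to $T$.

Suppose first that $\rho(Z)=1$ and $q(Z)\geq2$, so that $Z=T$. If $Y\neq Z$, the blow-up of $Z$ at some closed point has big anticanonical divisor. Then some member of some $|-lK_Z|$ has multiplicity greater than $l$ at this point. Its pull-back to $\bP^2_{\bar k}$ is a curve of degree $l$ with a point of multiplicity greater than $l$, which is absurd. So $X=Y=Z$, and we are done.

Otherwise $q(Z)=1$ or $Z$ is a Mori conic bundle. By \eqref{e-leray} or Lemma \ref{l-trace}, $X$ has rational singularities, and $q=q(T)$. It remains to see that $p=2$. If $q(Z)=1$, this is part of Proposition \ref{p-canonical}. For a conic bundle, it follows from Lemma \ref{l-conic}, since $K_Z^2>0\geq8(1-g)$.
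\end{proof}

\section{Bounds on the irregularity}\label{s-irregularity}

In Sections \ref{ss-negative} and \ref{ss-wild} we assume that $-K_Z$ is not nef. Then $\pi\colon Z\to B$ is a Mori conic bundle, and $g=q\geq1$ by Lemma \ref{l-trace}.

\subsection{The negative curve}\label{ss-negative}
We first extend the numerical description in \cite[Section 4]{BT22} and \cite[Lemma 5.5]{BM24} to our setting.

Let $\Gamma$ be an integral curve with $K_Z\cdot\Gamma>0$. By \eqref{e-L} we have $\Delta_Z\cdot\Gamma<0$. So $\Gamma^2<0$, and $\Gamma$ occurs in $\Delta_Z$ with a coefficient $\alpha>0$. The cone of curves of $Z$ is spanned by $\Gamma$ and $F$. The degree $m:=\Gamma\cdot F$ of $\Gamma$ over $B$ is positive, and it is divisible by $p$ by Lemma \ref{l-trace}. From $L\cdot F>0$ we get $\alpha<2/m\leq1$. Hence
\[
(K_Z+\Gamma)\cdot\Gamma<(K_Z+\alpha\Gamma)\cdot\Gamma\leq0.
\]
It follows that $\Gamma$ is a plane conic over $k_\Gamma:=H^0(\Gamma,\cO_\Gamma)$ \cite[Lemma 10.6]{Kol13}. Set $d:=[k_\Gamma:k]$. There is then an integer $n\geq3$ with
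\begin{equation}\label{e-n}
\Gamma^2=-dn,\qquad K_Z\cdot\Gamma=d(n-2),\qquad 1-\frac2n\leq\alpha<\frac2m.
\end{equation}

Write $-K_Z\equiv\frac2m\Gamma+\lambda F$. The divisor $P:=-K_Z-(1-\frac2n)\Gamma$ satisfies $P\cdot\Gamma=0$, and $P-L$ is effective. So $P$ is nef and $L^2\leq P^2$. Computing intersection numbers, we find
\begin{equation}\label{e-num}
\lambda=\frac{d(2n-m(n-2))}{m^2},\qquad K_Z^2=\frac{4d(n-m(n-2))}{m^2},\qquad K_X^2\leq P^2=\frac{m^2\lambda^2}{dn}.
\end{equation}
Finally, Lemma \ref{l-mu} gives the divisibilities
\begin{equation}\label{e-div}
d\mid\mu(\Gamma)\mid m\mu(B)\mid m\mu,\qquad\mu\mid K_Z^2,\qquad\mu\mid2d,\qquad\mu(B)\mid2g-2,
\end{equation}
where we use $2d=-(K_Z+\Gamma)\cdot\Gamma$.

\begin{proposition}\label{p-cases}
One of the following holds:
\begin{enumerate}
\item $p=3$, $m=n=3$, $g=1$ and $K_X^2\leq\mu$;
\item $p=2$, $m=4$, $n=3$, $d=4\mu$ and $K_X^2\leq\mu/3$;
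\item $p=2$, $m=2$, $d\in\{\mu/2,\mu,2\mu\}$ and $K_X^2\leq4d/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{e-n} we have $m(n-2)<2n$, so $2\leq m\leq5$. Recall that $p\mid m$ and that $d$ and $\mu$ are powers of $p$. We use \eqref{e-num} and \eqref{e-div} in each case.

If $m=5$, then $n=3$ and $K_Z^2=-8d/25$. This is not a multiple of $\mu$, since $d\mid5\mu$.

If $m=3$, then $n\leq5$ and $K_Z^2=-8d(n-3)/9$. Since $d\mid3\mu$, this is a multiple of $\mu$ only for $n=3$. Then $K_Z^2=0$, so $g=1$ by Lemma \ref{l-conic}, and $K_X^2\leq d/3\leq\mu$.

If $m=4$, then $n=3$ and $K_Z^2=-d/4$. So $d=4\mu$ and $K_X^2\leq d/12=\mu/3$.

If $m=2$, then $\lambda=d$, $d\mid2\mu$ and $\mu\mid2d$.
\end{proof}

\subsection{Wild conic bundles}\label{ss-wild}
For a wild conic bundle the discriminant vanishes, and we differentiate the equation $\Phi$ instead. This idea goes back to Mori and Saito \cite{MS03}. Bhutani and Das \cite{BD26} use it to prove $K_{Z/B}^2\leq2g-2$ for geometrically integral $Z$, and their inequality also yields Proposition \ref{p-genus}(1) below. To reach every $\mu$, we differentiate along a cover of $B$.

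\begin{lemma}\label{l-derivation}
Suppose that $\pi$ is wild. Let $\varphi\colon B'\to B$ be a finite morphism of degree $e$ from an integral curve, and let $Q$ be a line bundle on $B'$. Let $\partial\colon\cO_B\to\varphi_*Q$ be a derivation, not necessarily $k$-linear, with $\partial(a_i/a_j)\neq0$ for some $i,j$. Then
\[
4(g-1)\leq2\lambda-K_Z^2+\frac{\deg Q}{e}.
\]
\end{lemma}

\begin{proof}
Consider the local expressions $\sum\partial(a_i)X_i^2$. A change of frame of $E$ acts on the $a_i$ through a matrix of squares, which $\partial$ kills. A change of frame of $M$ contributes a multiple of $\Phi$. So the expressions glue to a section $\sigma$ of the pull-back of $\cO_Z(-2K_Z)\otimes M\otimes Q$ to $Z':=Z\times_BB'$.

Over the geometric generic point of $B'$, the forms $\sum a_iX_i^2$ and $\sum\partial(a_i)X_i^2$ are squares of linearly independent linear forms. So $\sigma$ is invertible at the generic point of $Z'$. Its norm along the finite flat morphism $Z'\to Z$ therefore defines an effective divisor of class
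\[
\frac{4e}{m}\Gamma+\bigl(e(2\lambda+\deg M)+\deg Q\bigr)F.
\]
The coefficient of $F$ must be non-negative, and Lemma \ref{l-conic} gives the claim.
\end{proof}

\begin{corollary}\label{c-derivation}
If $\pi$ is wild and $\mu(B)=\mu$, then $4(g-1)\leq2\lambda-K_Z^2-2\mu$.
\end{corollary}

\begin{proof}
As $\wt\Gamma\simeq\bP^1_{\bar k}$ dominates $\wt B$, we have $\wt B\simeq\bP^1_{\bar k}$. The morphism $\wt B\to B$ descends to $\varphi\colon\bP^1_{k'}\to B$ for a finite extension $k'/k$, and $\deg\varphi=[k':k]/\mu$ by Lemma \ref{l-mu}(3). By Lemma \ref{l-conic}, some $a_i/a_j$ is not a square in $\bar k(\wt B)$. So Lemma \ref{l-derivation} applies to the exterior derivative with values in $Q=\Omega_{\bP^1_{k'}/k'}$, which has degree $-2[k':k]$.
\end{proof}

\begin{proposition}\label{p-genus}
Let $p=2$ and put $s:=4(g-1)/\mu$. If $m=4$, then $g=1$. If $m=2$, the following hold:
\begin{enumerate}
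\item if $\mu=1$, then $n\geq3g+1$;
\item if $d=2\mu$, then $s$ is an even integer and $s\leq2n-6$;
\item if $d=\mu$, then $s\leq n-2$;
\item if $d=\mu/2$, then $s\leq n/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $d=m\mu$, then \eqref{e-div} shows that $\mu(B)=\mu$ and that $s$ is an even integer. This applies when $m=4$, where $K_Z^2=-\mu$ and $\lambda=\mu/2$. If the generic fibre is smooth, Lemma \ref{l-conic} then gives $s\leq1/2$. If $\pi$ is wild, Corollary \ref{c-derivation} gives $s\leq0$. Either way $g=1$.

From now on let $m=2$, so that $K_Z^2=d(4-n)$ and $2\lambda-K_Z^2=d(n-2)$. If the generic fibre is smooth, then $0\leq8(g-1)\leq d(n-4)$, which implies all four inequalities. So we assume that $\pi$ is wild.

We first prove (2)--(4). If $\mu(B)=\mu$, Corollary \ref{c-derivation} gives $s\leq\frac d\mu(n-2)-2$, which suffices. Suppose that $\mu(B)=\mu/2$, so that $d\mid\mu(\Gamma)\mid\mu$. By Lemma \ref{l-conic}, the square roots of the $a_i/a_j$ generate an extension of $k(B)$ of degree $4$. As $m=2$, some $c=a_i/a_j$ is not a square in $k(\Gamma)$. Its differential in $\Omega_{k(\Gamma)/\bF_2}$ is thus non-zero.

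If $d=\mu$, then the conic $\Gamma$ is geometrically integral over $k_\Gamma$. So $\Gamma\simeq\bP^1_{k_\Gamma}$, with coordinate $u$, say. Either $\partial/\partial u$ or the coefficientwise extension of some derivation of $k_\Gamma$ does not kill $c$. These derivations preserve $\cO_\Gamma$. Lemma \ref{l-derivation} with $B'=\Gamma$ and $Q=\cO_\Gamma$ gives $4(g-1)\leq d(n-2)$, which is (3).

If $d=\mu/2$, let $\Psi\in k_\Gamma[x,y,z]$ be the equation of $\Gamma$, and let $A$ be the local ring of the plane at the generic point of $\Gamma$. Since $\bF_2$ is perfect, the conormal sequence shows that the differentials of $\Psi/z^2$ and of a lift of $c$ are linearly independent in $\Omega_{A/\bF_2}\otimes k(\Gamma)$. The elements of this space are separated by $z\partial_x$, $z\partial_y$ and the derivations of $k_\Gamma$. Hence there are two such derivations $D_1,D_2$ for which
\[
\partial:=D_1(\Psi)D_2-D_2(\Psi)D_1
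\]
does not kill $c$. As $\partial(\Psi)=0$, it defines a derivation $\cO_\Gamma\to\cO_\Gamma(2)$, and $\deg\cO_\Gamma(2)=4d$. Lemma \ref{l-derivation} gives $4(g-1)\leq dn$, which is (4).

It remains to prove (1). Here $\mu(\Gamma)\leq2$, and the normalisation of $\Gamma$ is a regular conic over its field of constants $k'$. Either it is $\bP^1_{k'}$ with $[k':k]\leq2$, or $k'=k$ and it is a geometrically non-reduced conic $x^2=\beta y^2+\beta'$. In both cases $k(\Gamma)$ embeds in a field $k^{1/2}(u)$. So $k\cdot k(B)^2\subset k(u^2)$ is a rational function field over $k$, by L\"uroth's theorem. As $B$ is geometrically integral, this subfield defines a purely inseparable double cover $h\colon B\to\bP^1_k$. Comparing Euler characteristics gives $h_*\cO_B/\cO_{\bP^1}\simeq\cO(-g-1)$.

Locally $\cO_B=\cO_{\bP^1}[w]$ with $w^2\in\cO_{\bP^1}$. The rule $b_0+b_1w\mapsto b_1\otimes[w]$ is independent of the choice of $w$ and defines a derivation $\cO_B\to h^*\cO(-g-1)$. Its generic kernel $k\cdot k(B)^2$ consists of squares in $\bar k(\wt B)$, so it does not contain all $a_i/a_j$. Lemma \ref{l-derivation} gives $4(g-1)\leq d(n-2)-2(g+1)$. Since $d\leq2$, we obtain $n\geq3g+1$.
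\end{proof}

\subsection{Proofs of the upper bounds}

\begin{proof}[Proof of Theorems \ref{t-integral} and \ref{t-main}, except for sharpness]
By Corollary \ref{c-nef}, Lemma \ref{l-trace} and Proposition \ref{p-cases}, $X$ has rational singularities and $p\in\{2,3\}$. If $X$ is Gorenstein, it is thus canonical, and Proposition \ref{p-canonical} applies to it. This gives the assertions on Gorenstein surfaces in both theorems. For $p=3$ we conclude by Corollary \ref{c-nef}(1) and Proposition \ref{p-cases}(1).

Let $p=2$ and $\mu=1$. If $-K_Z$ is nef or $m=4$, then $q=1$ and $K_X^2\leq2$. If $m=2$, then $K_X^2\leq8/n\leq8/(3q+1)$ by Propositions \ref{p-cases} and \ref{p-genus}.

Let $p=2$ and $\mu\geq2$. Lemma \ref{l-mu}(4), applied to $Z$, shows that $s=4(q-1)/\mu$ is an integer. If $m=2$ and $d=2\mu$, then $s$ is even and $K_X^2\leq8\mu/n\leq16\mu/(s+6)$. In the remaining cases, Corollary \ref{c-nef} and Propositions \ref{p-cases} and \ref{p-genus} give one of the following pairs of upper bounds:
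\[
\begin{array}{c|cccc}
s & 0 & 2 & n-2 & n/2\\ \hline
K_X^2/\mu & 2 & 1 & 4/n & 2/n
\end{array}
\]
Each of them implies $K_X^2\leq4\mu/(s+2)\leq16\mu/(s+6)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-eps}, except for sharpness]
If $-K_Z$ is nef or $m=4$, then $q\leq1+\mu/2$, which suffices. Let $m=2$. The number $\alpha<1$ in \eqref{e-n} is a coefficient of $\Delta$. If $X$ is $\varepsilon$-lc, then $\alpha\leq1-\varepsilon$. If $rK_X$ is Cartier, then $r\alpha$ is an integer, so $\alpha\leq1-1/r$. In both cases $n\leq N$. Proposition \ref{p-genus} gives $3q+1\leq N$ if $\mu=1$, and $s\leq\max\{2,2N-6\}$ in general.
\end{proof}

\section{On the sharpness of the bounds}\label{s-examples}

In this section $k$ is no longer separably closed. We write $k'/k$ for a purely inseparable extension of degree $d$.

\subsection{Quotients by derivations}
We recall the standard properties of quotients by $p$-closed derivations \cite{RS76}. Let $V$ be a regular variety and $\mathcal A$ a line bundle. Let $\delta\colon\cO_V\to\mathcal A$ be a $p$-closed $k$-derivation which is \emph{nowhere vanishing}, meaning that its image generates $\mathcal A$. Let $\nu\colon V\to V/\delta$ be the quotient, with structure sheaf $\ker\delta$.

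If $\delta(c)$ is a local generator of $\mathcal A$, then $1,c,\dots,c^{p-1}$ is a local basis of $\cO_V$ over $\cO_{V/\delta}$ \cite[Theorem 27.3]{Mat89}. So $\nu$ is flat of degree $p$ and $V/\delta$ is regular. The powers of the diagonal ideal filter $\nu^*\nu_*\cO_V$ with quotients $\cO_V,\mathcal A,\dots,\mathcal A^{p-1}$, and
\begin{equation}\label{e-quot}
\nu^*\omega_{V/\delta}\simeq\omega_V\otimes\mathcal A^{p-1}.
\end{equation}

A derivation $\delta$ of a polynomial ring over $k'$ which raises degrees by $j$ and satisfies $\delta^p=0$ induces a $p$-closed derivation $\cO\to\cO(j)$ on projective space. In the next lemma, large values of $d$ come from iterated $p$-th powers of a commutator. This mechanism also underlies the examples in \cite{Tan26}.

\begin{lemma}\label{l-supply}
Let $d$ be a power of $p$. Suppose that $p=3$, $j=1$ and $d\geq3$, or that $p=2$, $j\geq2$ and $d\geq4$. Then there are an extension $k'/k$ of degree $d$ and a derivation $\delta$ of $k'[x,y]$ of degree $j$ such that $\delta^p=0$, $k'\cap\ker\delta=k$, and $\delta$ is nowhere vanishing on $\bP^1_{k'}$. For $p=2$ we can take $\delta(x)=\delta(y)=0$.
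\end{lemma}

\begin{proof}
For $d=3$ take $k'=\bF_3(\tau)$, $k=\bF_3(\tau^3)$ and $\delta=x\partial_\tau+y^2\partial_x$.

Let $d=p^w$ with $w\geq2$. Consider the Lie algebra over $\bF_p$ with basis $D,D',\theta_1,\dots,\theta_{w-2}$, in which the $\theta_i$ are central and $[D,D']$ equals $\theta_1$ if $p=3$ and $\theta_2$ if $p=2$. Here $\theta_i:=0$ for $i>w-2$. By Jacobson's theorem \cite[Chapter V, \S7]{Jac62}, it has a restricted structure with
\[
D^{[p]}=D'^{[p]}=0,\qquad\theta_i^{[p]}=\theta_{i+1}.
\]
Embed the associated group scheme of height one, which has order $d$, in a general linear group over $\bF_p$. Let $k'$ be the function field of this linear group and $k$ that of its quotient by the subgroup scheme. Then $[k':k]=d$. Our basis acts on $k'$ by $k'$-linearly independent derivations, whose common kernel is $k$.

Extend these derivations to $k'[x,y]$ by letting them kill $x$ and $y$. Put
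\[
\delta=xD+yD'\quad(p=3),\qquad\delta=x^2D+xy\,\theta_1+y^2D'\quad(p=2,\ j=2).
\]
In the first case $\delta^3=0$ by Jacobson's formula, since triple commutators vanish. In the second $\delta^2=x^2y^2([D,D']+\theta_1^2)=0$. The coefficients of $\delta$ generate the restricted Lie algebra, so $k'\cap\ker\delta=k$. Linear independence shows that $\delta$ is nowhere vanishing.

Finally let $p=2$ and $j\geq3$. If $d=4$, take $x^jD+y^jD'$. If $d\geq8$, let $\delta_2$ be the derivation of degree $2$ constructed for $d/2$. Replace $k'/k$ by $k'(\tau)/k(\tau^2)$ for a new variable $\tau$, and take $x^{j-2}\delta_2+y^j\partial_\tau$.
\end{proof}

The following regular surfaces are variants of those in \cite{Tan26}. We include them to cover every value of $\mu$.

\begin{example}\label{ex-regular}
Let $(p,j)=(3,1)$ or $(2,2)$, and let $\mu\geq p$ be a power of $p$. If $\mu>2$, take $\delta$ from Lemma \ref{l-supply} with $d=\mu$. Replace $k'/k$ by $k'(\tau)/k(\tau^p)$, and consider $\delta+z^j\partial_\tau$ on $k'[x,y,z]$. If $\mu=2$, take instead $x^2D+y^2D'+z^3\partial_x$, with $D,D'$ as above for $d=4$.

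In both cases $[k':k]=p\mu$. The derivation has zero $p$-th power, is nowhere vanishing on $\bP^2_{k'}$, and has kernel $k$ on $k'$. By \eqref{e-quot}, the quotient $X$ is a regular del Pezzo surface with $\nu^*\omega_X=\cO(-1)$, so $K_X^2=\mu$. Riemann--Roch for $\nu_*\cO_{\bP^2}$, whose Chern numbers can be computed after pull-back, gives
\[
p\mu=p\chi(\cO_X)+\mu\sum_{i=0}^{p-1}\frac{ij(ij+1)}2.
\]
Hence $q(X)=1+\mu/p$. By Proposition \ref{p-canonical}, $\mu(X)=K_X^2=\mu$.
\end{example}

\subsection{Singular examples in characteristic three}
All remaining examples arise from the following contraction.

\begin{lemma}\label{l-contract}
Let $Z$ be a canonical surface with $H^0(Z,\cO_Z)=k$, and let $Z\to B$ be a surjective morphism onto a regular curve, with irreducible fibres. Let $\Gamma\simeq\bP^1_{k'}$ be a curve in the regular locus of $Z$, of degree $m$ over $B$, with $\Gamma^2=-dn$ and $n\geq3$. Assume that $-K_Z\equiv\frac2m\Gamma+\lambda F$ with $\lambda>0$. Then $\Gamma$ can be contracted to a $\frac2n$-lc del Pezzo surface $X$ with
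\[
q(X)=q(Z),\qquad K_X^2=\frac{m^2\lambda^2}{dn}.
\]
If $n=2r$, then $rK_X$ is Cartier.
\end{lemma}

\begin{proof}
Since $(K_Z+\Gamma)\cdot\Gamma<0$ and $\Gamma^2<0$, the contraction exists and $X$ is projective and $\bQ$-factorial \cite[Theorem 4.4]{Tan18b}. The pull-back of $-K_X$ is
\[
P=-K_Z-\Bigl(1-\frac2n\Bigr)\Gamma\equiv\frac{m\lambda}{dn}\Gamma+\lambda F.
\]
So $X$ is $\frac2n$-lc, and in particular $q(X)=q(Z)$. The divisor $P$ has the stated positive square and is positive on every curve other than $\Gamma$. Hence $-K_X$ is ample. If $n=2r$, then $rP$ is a Cartier divisor of degree $0$ on $\Gamma$. It descends to $X$ because the singularity is rational \cite[Theorem 12.1]{Lip69}.
\end{proof}

We will also use the following observation. Suppose that $\bP^1_{k'}\to B$ has degree $p$, where $B$ is regular and $H^0(B,\cO_B)=k\neq k'$. Then $k'$ and $k(B)$ generate the function field of $\bP^1_{k'}$. So Lemma \ref{l-mu}(3) gives
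\begin{equation}\label{e-muB}
\wt B=\bP^1_{\bar k},\qquad\mu(B)=d/p.
\end{equation}

\begin{example}\label{ex-three}
Let $p=3$, let $\mu\geq1$ be a power of $3$, and take $\delta$ from Lemma \ref{l-supply} with $d=3\mu$. By \eqref{e-quot}, the curve $B:=\bP^1_{k'}/\delta$ has genus $1$. Let $V$ be the blow-up of $\bP^2_{k'}$ at $(0:0:1)$, with exceptional curve $\sigma$. Let $\mathcal A$ be the pull-back of $\cO(1)$ under the ruling $V\to\bP^1_{k'}$.

The derivation $\delta':=\delta+z^2\partial_z$ has cube zero, since its two summands commute and have cube zero. On the chart of $V$ with coordinates $y/x$ and $v=x/z$, we have $x^{-1}\delta'(v)=v\,\delta(x)/x^2-1$. The other chart along $\sigma$ is symmetric. So $\delta'$ induces a derivation $\cO_V\to\mathcal A$ extending $\delta$, and $\delta'(v)$ generates $\mathcal A$ along $\sigma$. In particular $\delta'$ is nowhere vanishing, because $\delta$ is.

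Put $Z:=V/\delta'$. The local description of quotients shows that $V=Z\times_B\bP^1_{k'}$. Thus $Z\to B$ is a smooth conic bundle, $q(Z)=1$, and $\mu(Z)=\mu(B)=\mu$. Along $\sigma$ we have $\cO_V=\cO_Z[v]$. So $\sigma$ maps isomorphically onto a curve $\Gamma$ with $\nu^*\Gamma=3\sigma$, and $m=n=3$. By \eqref{e-quot} we have $\nu^*\omega_Z^{-1}=\mathcal A(2\sigma)$, so $\lambda=d/3$. Lemma \ref{l-contract} gives a klt del Pezzo surface with $q(X)=1$ and $K_X^2=\mu(X)=\mu$.
\end{example}

\subsection{Singular examples in characteristic two}
Let $p=2$ and $k'\neq k$. Let $\varphi\colon\bP^1_{k'}\to B$ be a purely inseparable double cover of a regular curve of genus $g$ with $H^0(B,\cO_B)=k$. Fix $l\geq0$ and let $\mathcal N:=\cO_{\bP^1_{k'}}(l)$. The norm $\Nm\colon\varphi_*\mathcal N\to\Nm\mathcal N$ is given by squaring, and $\varphi^*\Nm\mathcal N=\cO(2l)$.

\begin{proposition}\label{p-norm}
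Let $b\in H^0(B,\Nm\mathcal N)$ be such that the binary form $\varphi^*b$ is not a square over $k'$. Assume that
\[
n:=l+2+\frac{4(g-1)}d\geq3.
\]
Then there is a $\frac2n$-lc del Pezzo surface $X$ over $k$ with $q(X)=g$ and $K_X^2=4d/n$. If $n=2r$, then $rK_X$ is Cartier. We have $\mu(X)=d$ if $\varphi^*b$ is a square over $\bar k$, and $\mu(X)=d/2$ otherwise.
\end{proposition}

\begin{proof}
Let $\mathcal V:=\varphi_*\mathcal N\oplus\cO_B$. In the bundle of lines in $\mathcal V$, define
\[
Z:=\{(v:z)\mid\Nm(v)=bz^2\},\qquad\Gamma:=Z\cap\{z=0\}.
\]
Locally on $B$ we have $\varphi_*\cO_{\bP^1}=\cO_B[\sqrt c]$, and the equation of $Z$ reads $v_0^2+cv_1^2=bz^2$. So $Z$ is Gorenstein and flat over $B$, its fibres are irreducible conics, and $\Gamma\simeq\bP^1_{k'}$. In particular $H^0(Z,\cO_Z)=k$ and $q(Z)=g$.

By assumption $b\notin k(B)^2(c)$, so the absolute differentials $\mathrm{d}b$ and $\mathrm{d}c$ are linearly independent. The differential $v_1^2\,\mathrm{d}c+z^2\,\mathrm{d}b$ of the equation thus has no zero on the generic fibre, which is therefore regular. The surface $Z$ is also regular along the regular Cartier divisor $\Gamma$, which meets every fibre. Hence $Z$ has isolated singularities and is normal. A resolution of $Z$ is an iterated blow-up of a Mori conic bundle over $B$, so its structure sheaf has Euler characteristic $1-g=\chi(\cO_Z)$. The singularities of $Z$ are therefore rational, hence canonical.

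Let $\xi$ be the class of $\{z=0\}$ on the projective bundle. We have
\[
\deg\Nm\mathcal N=dl,\qquad-\xi^3=\deg\mathcal V=d(l+1)+2(g-1).
\]
As $Z\equiv2\xi+dlF$, we obtain $\Gamma^2=dl-2\deg\mathcal V=-dn$. Adjunction gives
\[
K_Z+\Gamma\equiv(2g-2-\deg\mathcal V+dl)F=-dF.
\]
Now apply Lemma \ref{l-contract} with $m=2$ and $\lambda=d$. Since $c$ is a square on $\wt B$, the value of $\mu(X)$ follows from \eqref{e-muB} and Lemma \ref{l-mu}(2).
\end{proof}

\begin{example}\label{ex-integral}
Let $k=\bF_2(t)$ and $k'=k(\tau)$ with $\tau^2=t$. For $g\geq1$ let
\[
B:=\{y^2=tx_1^{2g+2}+x_0^{2g+1}x_1\}\subset\bP_k(1,1,g+1).
\]
This curve has genus $g$. It is smooth where $x_0\neq0$, and the divisor $\{x_0=0\}$ is $\Spec k'$, so $B$ is regular. The morphism
\[
\varphi(u_0:u_1)=(u_0^2:u_1^2:\tau u_1^{2g+2}+u_0^{2g+1}u_1)
\]
corresponds to the extension $k(B)(\tau)/k(B)$, and $\Nm\cO(l)=\cO_B(l)$. For $l\geq g+1$ take $b=yx_0^{l-g-1}$. The form $\varphi^*b$ contains a monomial with odd exponents, so it is not a square over $\bar k$. Here $n=l+2g$. Thus, for every $n\geq3g+1$, Proposition \ref{p-norm} gives a surface with
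\[
\mu(X)=1,\qquad q(X)=g,\qquad K_X^2=8/n.
\]
\end{example}

\begin{example}\label{ex-general}
Take $\delta$ from Lemma \ref{l-supply} with $p=2$, $j\geq2$ and $d\geq4$, and let $B:=\bP^1_{k'}/\delta$. By \eqref{e-quot} we have $4(g-1)=d(j-2)$, so $n=l+j$. Since $\delta(x)=\delta(y)=0$, the curve $B$ maps to $\bP^1_k$, and $\Nm\cO(l)$ is the pull-back of $\cO(2l)$. We apply Proposition \ref{p-norm} in two ways and write $q(X)=1+s\mu/4$ with $\mu=\mu(X)$.
\begin{enumerate}
\item Take $l=1$ and $b=xy$. Then
\[
\mu=d/2,\qquad n=j+1,\qquad s=2(j-2)=2n-6,\qquad K_X^2=\frac{16\mu}{s+6}.
\]
\item Let $j\geq3$ and $l=0$. Adjoin a new variable $b$ to both $k$ and $k'$, with $\delta(b)=0$. It is a square over $\bar k$ but not over $k'$. Then
\[
\mu=d,\qquad n=j,\qquad s=j-2,\qquad K_X^2=\frac{4\mu}{s+2}.
\]
\end{enumerate}
\end{example}

\begin{proof}[Proof of sharpness in Theorems \ref{t-integral}, \ref{t-main} and \ref{t-eps}]
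Cases (1) and (2) of Theorem \ref{t-main} are realised by Examples \ref{ex-three} and \ref{ex-regular}. Case (3) is realised by Example \ref{ex-integral} with $n=3q+1$, and cases (4) and (5) by Example \ref{ex-general}. The examples with $\mu=1$ are defined over $\bF_p(t)$, which completes the proof of Theorem \ref{t-integral}.

In Theorem \ref{t-eps}, suppose first that $N\geq4$. For $\mu=1$, use Example \ref{ex-integral} with $n=N$ and $g=\lfloor(N-1)/3\rfloor$. For $\mu\geq2$, use Example \ref{ex-general}(1) with $n=N$. These surfaces are $\frac2N$-lc, and $rK_X$ is Cartier if $N=2r$.

If $N\leq3$, use Example \ref{ex-regular} for $\mu\geq2$. For $\mu=1$, use Maddock's geometrically integral regular del Pezzo surface with $K_X^2=q(X)=1$ \cite{Mad16}.
\end{proof}

\end{document}
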